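# A power series proof of the transverse instability of the KdV soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the KdV soliton is nonlinearly unstable under the KP-I flow on $\mathbb R\times\mathbb T_L$ for every $L>4/\sqrt3$, in the full form stated by Rousset and Tzvetkov. We write an exact solution leaving the soliton as a convergent power series in $e^{\sigma t}$. The tools are a bound on a Fourier multiplier and the Fredholm alternative. The proof needs no semigroup bound, energy estimate, conservation law or integrability. It also gives the corresponding theorem for the cubic Schrödinger equation.

## 1. Introduction

### The theorem

Let $\mathbb T_L=\mathbb R/2\pi L\mathbb Z$. Unless stated otherwise, function spaces are over $\mathbb R\times\mathbb T_L$, with Fourier variables $(\xi,n)\in\mathbb R\times L^{-1}\mathbb Z$. The $H^s$ norm is defined by the weight $(1+\xi^2+n^2)^{s/2}$, and $H^\infty=\bigcap_sH^s$.

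In a frame moving with speed one, the KP-I equation for a real function $u$ is
$$u_t-u_x+uu_x+u_{xxx}-\partial_x^{-1}u_{yy}=0. \tag{1}$$
The KdV soliton $Q(x)=3\operatorname{sech}^2(x/2)$ and its translates are stationary solutions.

Let $D=1-\partial_x^2+\partial_x^{-2}\partial_y^2$ be the Fourier multiplier with symbol
$$w(\xi,n)=1+\xi^2+n^2/\xi^2 .$$
Let $Z^2$ be its domain in $L^2$, with norm $\|Du\|_{L^2}$. Ionescu and Kenig [IK] proved that (1) is globally well-posed in $Z^2$. We use their theorem only to speak of *the* solution with given data, since we construct directly the smooth solutions we need.

**Theorem 1.** *Let $L>4/\sqrt3$. There are $\sigma,\eta>0$, and constants $C_s\ge1$ for $s\ge2$, with the following property. For every $s\ge2$ and $\delta\in(0,1)$ there is $u_0^\delta\in Z^2\cap H^\infty$ with*
$$\|u_0^\delta-Q\|_{H^s}+\|u_0^\delta-Q\|_{Z^2}<\delta$$
*such that the solution $u^\delta$ of (1) with initial value $u_0^\delta$ satisfies*
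$$\inf_{a\in\mathbb R}\|u^\delta(T^\delta)-Q(\cdot-a)\|_{L^2}\ge\eta,\qquad T^\delta=\sigma^{-1}\log(C_s/\delta).$$

This contains the main theorem of Rousset and Tzvetkov [RT1, Theorem 2], with the same range of $L$, the same norms and the same time scale $T^\delta\sim|\log\delta|$. In addition, $\eta$ does not depend on $s$. Section 3 proves their second theorem, on the Schrödinger equation.

### Previous proofs

There are two established routes to this instability.

The first is Zakharov's [Z]. He used the Lax pair of KP-I to produce explicit solutions that leave the soliton. This is the shortest earlier argument, but it rests on the complete integrability of the nonlinear equation.

The second is that of [RT1], which follows a scheme of Grenier [G]. It has four parts:

1. The classification of all unstable eigenmodes, due to Alexander, Pego and Sachs [APS].
2. Uniform resolvent bounds on a vertical line in the complex plane. Bounded frequencies are handled by exponential dichotomies and the spectral stability of the KdV soliton. Large frequencies require Sturm–Liouville theory and a hierarchy of approximate conservation laws.
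3. A Laplace transform argument that turns these bounds into growth estimates for the linearized flow.
4. A high-order approximate solution, compared with the true solution by an energy estimate.

Later work generalized this scheme [RT2] and simplified the search for an eigenvalue [RT3]. In [RT4] it was used to construct a solution converging to the soliton, again by semigroup bounds and energy estimates.

Semigroup bounds for a large class of Hamiltonian equations now follow from the exponential trichotomy theory of Lin and Zeng [LZ]. Jin, Liao and Lin [JLL] combine that theory with either Grenier's scheme or a bootstrap. For Schrödinger equations one can use a spectral mapping theorem [GO], as is done in the recent paper [KST]. All these non-integrable approaches estimate the linearized flow.

### What is new

The contribution of this paper is the proof. It rests on one observation: **for real $\lambda>0$, the resolvent of the free KP-I operator absorbs the derivative in the nonlinearity, and the resulting operator is smoothing and tends to zero as $\lambda\to\infty$.** A power series in $e^{\sigma t}$ meets the resolvent only at the real points $2\sigma,3\sigma,\dots$. It therefore converges in $H^2$ for the same reason as it would for an ordinary differential equation.

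Parts 2, 3 and 4 above disappear, and part 1 shrinks to checking one eigenfunction. As in Zakharov's argument, the instability comes from translating one exact solution in time. Here, however, that solution comes from a one-line induction instead of a Lax pair, and the only formula to be checked solves a linear ordinary differential equation.

The series itself is classical. It goes back to Poincaré and Lyapunov, and is the one-dimensional case of the parameterization method [CFL]. Duyckaerts and Merle [DM] used truncations of such series as approximate solutions near solitons. In fluid mechanics such series have been summed in spaces of analytic functions, using generator functions to compensate for the loss of derivatives; see [GN, §4.5] and [P]. I have not found the argument below in the literature on transverse instability.

## 2. Proof of Theorem 1

All functions in this section are real-valued. Equation (1) reads $u_t=\partial_x(Du-\frac12u^2)$, and $DQ=\frac12Q^2$. So $u=Q+v$ is a solution if and only if
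$$v_t=\partial_x\big(Dv-Qv-\tfrac12v^2\big). \tag{2}$$

### Step 1. A Fourier multiplier

For $\lambda>0$, let $G_\lambda$ be the multiplier with symbol $(w+i\lambda/\xi)^{-1}$. It preserves real functions. Expanding the square gives $w^2\ge1+\xi^2+n^2$, and therefore
$$|w+i\lambda/\xi|^2=w^2+\lambda^2/\xi^2\ge\xi^2+\lambda^2/\xi^2\ge\lambda .$$
Since also $|w+i\lambda/\xi|\ge w$, we obtain
$$\|G_\lambda f\|_{Z^2}\le\|f\|_{L^2},\qquad \|G_\lambda f\|_{H^{s+1}}\le\|f\|_{H^s},\qquad \|G_\lambda f\|_{H^s}\le\lambda^{-1/2}\|f\|_{H^s}. \tag{3}$$
Taking Fourier transforms shows that, for $f\in L^2$ and $v\in Z^2$,
$$v=G_\lambda f\iff\lambda v=\partial_x(Dv-f). \tag{4}$$

Define an operator on $H^2$ by
$$K_\lambda v=G_\lambda(Qv).$$
Multiplication by $Q$ is compact from $H^2$ to $H^1$, by Rellich's theorem and the decay of $Q$ and $Q'$. By (3), **$K_\lambda$ is compact on $H^2$, and $\|K_\lambda\|\to0$ as $\lambda\to\infty$.** In particular, the set
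$$\Sigma=\{\lambda>0:\ K_\lambda\varphi=\varphi\text{ for some nonzero }\varphi\in H^2\}$$
is bounded. By (4), it is the set of positive eigenvalues of the linear part of (2).

### Step 2. The set $\Sigma$ is not empty

We verify directly the eigenfunction found in [APS]. Put $k=1/L$. Since $k<\sqrt3/4$, there is $b\in(0,\frac12)$ with $k=\sqrt3\,(\frac14-b^2)$. Set
$$\lambda=b-4b^3>0,\qquad h(x)=\operatorname{sech}(x/2),\qquad g(x)=e^{bx}h(x).$$
Because $b<\frac12$, the function $g$ is in the Schwartz class. We have $Q=3h^2$ and
$$h''=\tfrac14h-\tfrac12h^3,\qquad h'''=\big(\tfrac14-\tfrac32h^2\big)h',\qquad h''''=\tfrac1{16}h-\tfrac54h^3+\tfrac32h^5 .$$
By Leibniz's rule,
$$\begin{aligned}
e^{-bx}\big(g''''+(Q-1)g''\big)
&=\big[h''''+(Q-1)h''\big]+b\big[4h'''+2(Q-1)h'\big]\\
&\qquad+b^2\big[6h''+(Q-1)h\big]+4b^3h'+b^4h\\
&=-\tfrac3{16}h-bh'+\tfrac12b^2h+4b^3h'+b^4h\\
&=-\lambda(h'+bh)-k^2h .
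\end{aligned}$$
That is, $g''''+(Q-1)g''+k^2g=-\lambda g'$. Hence the nonzero function $\varphi=g''(x)\cos ky\in Z^2\cap H^2$ satisfies
$$D\varphi-Q\varphi=\lambda g'\cos ky .$$
Applying $\partial_x$ and using (4) gives $\varphi=K_\lambda\varphi$. So $\lambda\in\Sigma$.

### Step 3. An exact solution

Choose $\sigma\in\Sigma$ with $2\sigma>\sup\Sigma$. For each integer $j\ge2$ we have $j\sigma\notin\Sigma$, so $I-K_{j\sigma}$ is invertible on $H^2$ by the Fredholm alternative. The inverses are bounded uniformly in $j$, because $\|K_{j\sigma}\|\le\frac12$ for all but finitely many $j$.

Take $v_1\ne0$ in $H^2$ with $K_\sigma v_1=v_1$, and define recursively
$$v_j=\tfrac12\,(I-K_{j\sigma})^{-1}G_{j\sigma}\sum_{l=1}^{j-1}v_lv_{j-l},\qquad j\ge2 .$$
Then, for every $j\ge1$,
$$v_j=G_{j\sigma}f_j,\qquad\text{where}\quad f_j=Qv_j+\tfrac12\sum_{l=1}^{j-1}v_lv_{j-l}. \tag{5}$$

*Convergence.* Since $H^2$ is an algebra, there is $M>0$, independent of $j$ and $v_1$, such that
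$$\|v_j\|_{H^2}\le M\sum_{l=1}^{j-1}\|v_l\|_{H^2}\|v_{j-l}\|_{H^2},\qquad j\ge2 .$$
Normalize $v_1$ so that $\|v_1\|_{H^2}=\varepsilon:=1/(4M)$. The partial sums $S_N=\sum_{j\le N}\|v_j\|_{H^2}$ satisfy
$$S_1=\varepsilon,\qquad S_{N+1}\le\varepsilon+MS_N^2 .$$
By induction, $S_N\le2\varepsilon$ for all $N$.

*Regularity.* Suppose that $\sum_j\|v_j\|_{H^s}<\infty$ for some $s\ge2$. Then $\sum_j\|f_j\|_{H^s}<\infty$, because $H^s$ is an algebra. By (3) and (5), both $\sum_j\|v_j\|_{H^{s+1}}$ and $\sum_j\|v_j\|_{Z^2}$ are finite. Starting from $s=2$, we obtain
$$C_s:=1+\sum_{j\ge1}\big(\|v_j\|_{H^s}+\|v_j\|_{Z^2}\big)<\infty\qquad\text{for every }s\ge2 .$$

*The equation.* For $t<0$, put
$$v(t)=\sum_{j\ge1}e^{j\sigma t}v_j,\qquad U(t)=Q+v(t).$$
This power series in $e^{\sigma t}$ can be differentiated term by term in $Z^2\cap H^s$, and
$$\|v(t)\|_{H^s}+\|v(t)\|_{Z^2}\le C_se^{\sigma t}. \tag{6}$$
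By (4) and (5), $j\sigma v_j=\partial_x(Dv_j-f_j)$. Multiply by $e^{j\sigma t}$ and sum over $j$. Since $\sum_je^{j\sigma t}f_j=Qv+\frac12v^2$, we get (2). So $U$ is a smooth solution of (1) for $t<0$.

### Step 4. Translation in time

As $t\to-\infty$, we have $e^{-\sigma t}U_t(t)\to\sigma v_1\ne0$. Fix $t_0<0$ with $U_t(t_0)\ne0$. The expression $\partial_x(Du-\frac12u^2)$ vanishes at every translate of $Q$, so $U(t_0)$ is not such a translate.

The function $a\mapsto\|U(t_0)-Q(\cdot-a)\|_{L^2}^2$ is therefore positive. It is continuous, and it tends to $\|U(t_0)\|_{L^2}^2+\|Q\|_{L^2}^2$ as $|a|\to\infty$. Hence
$$\eta:=\inf_{a\in\mathbb R}\|U(t_0)-Q(\cdot-a)\|_{L^2}>0 .$$

Given $s$ and $\delta$, let $T^\delta=\sigma^{-1}\log(C_s/\delta)$ and
$$u^\delta(t)=U(t+t_0-T^\delta),\qquad0\le t\le T^\delta .$$
This is the solution of (1) with initial value $u_0^\delta=U(t_0-T^\delta)\in Z^2\cap H^\infty$. By (6),
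$$\|u_0^\delta-Q\|_{H^s}+\|u_0^\delta-Q\|_{Z^2}\le e^{\sigma t_0}\delta<\delta .$$
Finally, $u^\delta(T^\delta)=U(t_0)$ lies at $L^2$ distance $\eta$ from the set of translates of $Q$. ∎

**Remark.** The proof never identifies $\sigma$, and it uses no information about non-real spectrum. The gain from staying on the real axis can be read off the symbol of $G_\lambda$. For $\lambda=\gamma+i\tau$, its modulus equals $|\xi|/\gamma$ at the frequencies where $\tau=\xi w$. So $G_\lambda$ is not even uniformly bounded on a vertical line. Large $\tau$ is the regime that [RT1] describes as its main difficulty.

## 3. The cubic Schrödinger equation

The same four steps apply to the equation
$$iu_t+\Delta u-u+|u|^2u=0\qquad\text{on }\mathbb R\times\mathbb T_L, \tag{7}$$
for which no Lax pair is known. It has the stationary solutions $e^{i\gamma}R(\cdot-a)$, where $R(x)=\sqrt2\operatorname{sech}x$.

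**Theorem 2.** *Let $L>1/\sqrt3$. There are $\sigma,\eta>0$, and constants $C_s\ge1$ for $s\ge2$, with the following property. For every $s\ge2$ and $\delta\in(0,1)$, put $T^\delta=\sigma^{-1}\log(C_s/\delta)$. Then (7) has a solution $u^\delta\in C([0,T^\delta];H^s)$ with*
$$\|u^\delta(0)-R\|_{H^s}<\delta,\qquad\inf_{a,\gamma\in\mathbb R}\|u^\delta(T^\delta)-e^{i\gamma}R(\cdot-a)\|_{L^2}\ge\eta .$$

Solutions in this class are determined by their initial values, because $H^s$ is an algebra. So Theorem 2 contains [RT1, Theorem 5], which is stated for sufficiently large $L$. The linear instability goes back to Zakharov and Rubenchik [ZR], and the threshold $1/\sqrt3$ is also known; see [Y].

**Proof.** Functions are now complex-valued, and we regard $H^2$ as a real Banach space. With $u=R+v$, equation (7) becomes
$$iv_t=(1-\Delta)v-R^2(2v+\bar v)-R(2|v|^2+v^2)-|v|^2v . \tag{8}$$

*Step 1.* For $\lambda>0$, set
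$$G_\lambda=(1-\Delta-i\lambda)^{-1},\qquad K_\lambda v=G_\lambda\big(R^2(2v+\bar v)\big).$$
The operator $G_\lambda$ has norm at most $1$ from $H^s$ to $H^{s+1}$, and norm at most $1/\lambda$ on $H^s$. As before, $K_\lambda$ is compact on $H^2$ and $\|K_\lambda\|\to0$. So the set $\Sigma$, defined as in Section 2, is bounded.

*Step 2.* We find an eigenvalue by a continuity argument of a standard kind (compare [RT3]). Put $k=1/L<\sqrt3$. On $L^2(\mathbb R)$ consider the following self-adjoint operators with domain $H^2(\mathbb R)$:
$$B=-\partial_x^2+1-R^2+k^2=(\partial_x+\tanh x)^*(\partial_x+\tanh x)+k^2\ge k^2,$$
$$A_\lambda=B+\lambda^2B^{-1}-2R^2,\qquad\lambda\ge0 .$$
The bottom $\mu(\lambda)$ of the spectrum of $A_\lambda$ is continuous in $\lambda$, because $B^{-1}$ is bounded.

A direct computation gives $A_0(R^2)=(k^2-3)R^2$, so $\mu(0)<0$. Since $B+\lambda^2B^{-1}\ge2\lambda$ and $2R^2\le4$, we also have $\mu(\lambda)\ge2\lambda-4$. Hence $\mu(\lambda)=0$ for some $\lambda>0$.

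By Weyl's theorem, the essential spectrum of this $A_\lambda$ lies in $[2\lambda,\infty)$. So $A_\lambda p=0$ for some real nonzero $p\in H^2(\mathbb R)$. With $q=\lambda B^{-1}p$, we have
$$(B-2R^2)p=-\lambda q,\qquad Bq=\lambda p .$$
These equations say that $\varphi=(p+iq)\cos ky$ satisfies $i\lambda\varphi=(1-\Delta)\varphi-R^2(2\varphi+\bar\varphi)$. Thus $\lambda\in\Sigma$.

*Step 3.* Choose $\sigma\in\Sigma$ with $2\sigma>\sup\Sigma$, and take $v_1=K_\sigma v_1$ with $\|v_1\|_{H^2}=\varepsilon>0$. For $j\ge2$, the inverses $(I-K_{j\sigma})^{-1}$ again exist and are uniformly bounded. Define
$$v_j=(I-K_{j\sigma})^{-1}G_{j\sigma}\Big(R\sum_{l+m=j}(2v_l\bar v_m+v_lv_m)+\sum_{l+m+r=j}v_l\bar v_mv_r\Big),$$
where all indices are at least $1$.

The partial sums $S_N=\sum_{j\le N}\|v_j\|_{H^2}$ now satisfy $S_{N+1}\le\varepsilon+M(S_N^2+S_N^3)$, with $M$ independent of $\varepsilon$. Choose $\varepsilon$ so that $M(4\varepsilon+8\varepsilon^2)\le1$. Then $S_N\le2\varepsilon$ for all $N$.

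As in (5), we have $v_j=G_{j\sigma}f_j$, where $f_j$ is $R^2(2v_j+\bar v_j)$ plus the expression in the large parentheses. The smoothing bound then gives $C_s:=1+\sum_j\|v_j\|_{H^s}<\infty$ for every $s\ge2$.

Multiply $ij\sigma v_j=(1-\Delta)v_j-f_j$ by the real number $e^{j\sigma t}$ and sum over $j$. This shows that $v=\sum_je^{j\sigma t}v_j$ solves (8) for $t<0$. Moreover $\|v(t)\|_{H^s}\le C_se^{\sigma t}$.

*Step 4.* Let $U=R+v$, and fix $t_0<0$ with $U_t(t_0)\ne0$. Then $U(t_0)$ is none of the stationary solutions $e^{i\gamma}R(\cdot-a)$. Its $L^2$ distance $\eta$ from this family is positive by the argument of Section 2, since $e^{i\gamma}$ ranges over a compact set. The solution $u^\delta(t)=U(t+t_0-T^\delta)$ has the required properties. ∎

## References

- **[APS]** J. C. Alexander, R. L. Pego, R. L. Sachs, *On the transverse instability of solitary waves in the Kadomtsev–Petviashvili equation*, Phys. Lett. A 226 (1997), 187–192.
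- **[CFL]** X. Cabré, E. Fontich, R. de la Llave, *The parameterization method for invariant manifolds III: overview and applications*, J. Differential Equations 218 (2005), 444–515.
- **[DM]** T. Duyckaerts, F. Merle, *Dynamic of threshold solutions for energy-critical NLS*, Geom. Funct. Anal. 18 (2009), 1787–1840.
- **[G]** E. Grenier, *On the nonlinear instability of Euler and Prandtl equations*, Comm. Pure Appl. Math. 53 (2000), 1067–1091.
- **[GN]** E. Grenier, T. T. Nguyen, *Stability of shear flows near a boundary*, arXiv:2008.00887.
- **[GO]** V. Georgiev, M. Ohta, *Nonlinear instability of linearly unstable standing waves for nonlinear Schrödinger equations*, J. Math. Soc. Japan 64 (2012), 533–548.
- **[IK]** A. D. Ionescu, C. E. Kenig, *Local and global well-posedness of periodic KP-I equations*, in Mathematical Aspects of Nonlinear Dispersive Equations, Ann. of Math. Stud. 163 (2007), 181–211.
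- **[JLL]** J. Jin, S. Liao, Z. Lin, *Nonlinear modulational instability of dispersive PDE models*, arXiv:1704.08618.
- **[KST]** H. Kikuchi, B. Shakarov, K. Tomioka, *Transverse instability and bifurcation analysis of the line soliton for the NLS equation on a fractured strip*, arXiv:2608.09553.
- **[LZ]** Z. Lin, C. Zeng, *Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs*, arXiv:1703.04016.
- **[P]** *From linear to nonlinear instabilities with application to plasma columns*, preprint, arXiv:2606.15824.
- **[RT1]** F. Rousset, N. Tzvetkov, *Transverse nonlinear instability for two-dimensional dispersive models*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 477–496. Theorem numbers refer to arXiv:math/0612494.
- **[RT2]** F. Rousset, N. Tzvetkov, *Transverse nonlinear instability of solitary waves for some Hamiltonian PDE's*, arXiv:0804.1308.
- **[RT3]** F. Rousset, N. Tzvetkov, *A simple criterion of transverse linear instability for solitary waves*, arXiv:0910.3789.
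- **[RT4]** F. Rousset, N. Tzvetkov, *Stability and instability of the KdV solitary wave under the KP-I flow*, arXiv:1104.2555.
- **[Y]** Y. Yamazaki, *Stability of line standing waves near the bifurcation point for nonlinear Schrödinger equations*, Kodai Math. J. 38 (2015), 65–96.
- **[Z]** V. E. Zakharov, *Instability and nonlinear oscillations of solitons*, JETP Lett. 22 (1975), 172–173.
- **[ZR]** V. E. Zakharov, A. M. Rubenchik, *Instability of waveguides and solitons in nonlinear media*, Sov. Phys. JETP 38 (1974), 494–500.
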